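# Dimension-free Berry–Esseen theorems of order 1/n for quadratic statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two Berry–Esseen theorems of order $1/n$ in Kolmogorov distance, one for degenerate U-statistics of order two and one for quadratic forms of sums of independent vectors. The variables need not be identically distributed or smooth. The constants depend neither on the dimension nor on individual eigenvalues. As consequences, the chi-square approximation has error of exact order $\sqrt m/n$ for Pearson's statistic with $m$ equiprobable cells, and of exact order $d/n$ for the known-center symmetry test on the $d$-torus.

## 1. The problem and earlier results

Anastasiou, Ley and Loizidou [1] test symmetry on the torus with a studentized quadratic form. They bound its distance to $\chi^2_d$ by $O(n^{-1/2})$, for smooth test functions and with an unspecified constant, and they ask how fast $d$ may grow with $n$.

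The level of a test is governed by the Kolmogorov distance $d_K(S,T)=\sup_x|P(S\le x)-P(T\le x)|$. The underlying problem is therefore to find a Berry–Esseen theorem for quadratic statistics with the correct order $1/n$ and a dimension-free constant. The best results I know are the following.

* **Quadratic forms, fixed dimension.** For i.i.d. vectors the rate is $1/n$ if $d\ge9$ (Bentkus–Götze [2]), and even if $d\ge5$ (Götze–Zaitsev [11]). The constants depend on the dimension and the covariance. The rate fails for $d=4$.
* **Centered balls, growing dimension.** Improving on Fang–Koike [6], Naumov, Samsonov, Spokoiny and Ulyanov [15] proved the bound $Cr/n$, where $r=\operatorname{tr}\Sigma/\|\Sigma\|$. They assume balanced covariances, $L^4$–$L^2$ equivalence of all marginals, $r\le Cv$ and $v\ge6$, where $v=\operatorname{tr}\Sigma^2/\|\Sigma\|^2$. They leave the case $v\ge5$ open.
* **Degenerate U-statistics.** Bentkus–Götze [3] obtained the rate $1/n$ for i.i.d. variables and a single kernel with at least nine nonzero eigenvalues. Their constants blow up as individual eigenvalues tend to zero, as they do in high dimension. The invariance principles [9, 14] and the quantitative de Jong theorem [5] cover varying coefficients, but give at best $n^{-1/2}$.
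* **Self-normalized forms.** Liu, Shao, Shi and Xu [13] proved the bound $C_dn^{-1/2}$, without a symmetry assumption.

## 2. Results

For an operator $M$ with singular values $s_1\ge s_2\ge\cdots$, write $\|M\|_2$ for its Hilbert–Schmidt norm and put
$$\tau_k(M)=\sum_{j\ge k}s_j^2 .$$
Thus $\sqrt{\tau_k(M)}$ is the Hilbert–Schmidt distance from $M$ to the operators of rank less than $k$.

Let $\xi_1,\dots,\xi_n$ be independent. For $i\ne j$ let $h_{ij}=h_{ji}$ be a function of $(\xi_i,\xi_j)$ with $E[h_{ij}|\xi_i]=E[h_{ij}|\xi_j]=0$. Let $b_i$ be a centered function of $\xi_i$. Normalize so that $\sum_{i\ne j}Eh_{ij}^2=1$, and put
$$T=\sum_{i\ne j}h_{ij}+\sum_ib_i,\qquad v_i=\sum_{j\ne i}E[h_{ij}^2|\xi_i],$$
$$\Lambda=\sum_{i\ne j}E|h_{ij}|^3+\sum_iEv_i^2+\sum_iEb_i^2 .$$
Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the operator $(M\phi)_i=\sum_{j\ne i}E[h_{ij}\phi_j|\xi_i]$ on $\bigoplus_iL^2_0(\xi_i)$, where $L_0^2$ denotes the centered square-integrable functions. The Gaussian counterpart of $T$ is $G=\sum_j\lambda_j(g_j^2-1)$, with independent standard normal $g_j$.

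**Theorem A.** *If $\tau_{13}(M)\ge\kappa>0$, then $d_K(T,G)\le C_\kappa\Lambda$, where $C_\kappa$ depends only on $\kappa$.*

The hypothesis puts no lower bound on any single eigenvalue. It holds with $\kappa=1/13$ whenever $\max\lambda_j^2\le1/13$. For a fixed kernel and i.i.d. data, $\Lambda$ is of order $1/n$.

**Theorem B.** *Let $X_i\in\mathbb R^d$ be independent and centered, let $W=\sum X_i$ have identity covariance, and let $Z\sim N(0,I_d)$. Let $A\ne0$ be symmetric, possibly indefinite, with $\tau_5(A)\ge\kappa\|A\|_2^2$. Put $|x|_A^2=\langle|A|x,x\rangle$. Then*
$$d_K(\langle AW,W\rangle,\langle AZ,Z\rangle)\le C_\kappa L,\qquad L=\|A\|_2^{-2}\sum_iE|X_i|_A^4 .$$
*In particular, $d_K(|W|^2,\chi_d^2)\le Cd^{-1}\sum_iE|X_i|^4$ for all $d\ge5$, with an absolute constant $C$.*

The number five is optimal, by the four-dimensional example in [15]. In the setting of [15], standardize the summands and take $A=\Sigma$. Their moment and balance assumptions give $L\le Cr^2/(nv)\le C'r/n$, and $v\ge5$ gives $\kappa\ge1/5$. So Theorem B contains their theorem and answers their question, while needing none of their other three assumptions.

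In the corollaries, $c$ and $C$ are absolute positive constants.

**Corollary 1 (de Jong's theorem at rate $1/n$).** *With no spectral assumption,*
$$d_K\big(T/\sqrt2,\,N(0,1)\big)\le C\big(\Lambda+|\operatorname{tr}M^3|+\operatorname{tr}M^4\big).$$

For example, for the Rademacher form of a symmetric conference matrix this gives $C/n$, where [5] gives $Cn^{-1/2}$.

**Corollary 2.** *Let $Y,Y',Y_1,\dots,Y_n$ be i.i.d., centered, with identity covariance in $\mathbb R^d$, $d\ge5$. Then*
$$d_K\Big(\frac1n\Big|\sum_iY_i\Big|^2,\chi_d^2\Big)\le\frac Cn\Big(\frac{\operatorname{Var}|Y|^2}{d}+\frac{E|\langle Y,Y'\rangle|^3}{d^{3/2}}\Big).$$

*(a) If $Y$ is log-concave, the error is at most $C/n$, however large $d$ is. If $Y$ has independent coordinates with fourth moments at most $\beta$, it is at most $C\beta/n$.*

*(b) Pearson's statistic $X^2$ with $m\ge6$ cells of probabilities $p_x$ satisfies*
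$$d_K(X^2,\chi^2_{m-1})\le\frac Cn\Big(\sqrt m+\frac1m\sum_x\Big(\frac1{p_x}-m\Big)\Big).$$
*For equiprobable cells the distance is of exact order $\min(1,\sqrt m/n)$.*

In case (a), [15] gives $d/n$. In case (b), the rate $1/n$ was known for fixed cell probabilities [10], and [7] gives explicit Kolmogorov bounds with a slower rate.

**Corollary 3.** *Let $S_1,\dots,S_n$ be independent symmetric vectors that almost surely span $\mathbb R^d$, $d\ge5$. Put*
$$\Pi_{ij}=S_i^\top\Big(\sum_lS_lS_l^\top\Big)^{-1}S_j,\qquad Q=\sum_{i,j}\Pi_{ij},\qquad \mathcal L=\frac1d\sum_iE\,\Pi_{ii}^2 .$$
*Then, with no moment assumption,*
$$c\mathcal L\le d_K(Q,\chi_d^2)\le C\mathcal L .$$
*Always $\mathcal L\ge d/n$. For i.i.d. vectors with covariance $\Sigma$, $\mathcal L\le16E|\Sigma^{-1/2}S_1|^4/(dn)$.*

The known-center statistic of [1] is $Q$ with $S_i=\sin(\theta_i-\mu)$, taken coordinatewise. Here $|S_1|^2\le d$, so $E|\Sigma^{-1/2}S_1|^4\le d^2/\lambda_{\min}(\Sigma)$. Hence every null density satisfies
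$$c\,\frac dn\le d_K(Q,\chi_d^2)\le\frac{C}{\lambda_{\min}(\Sigma)}\,\frac dn\qquad(5\le d\le n).$$
If $\lambda_{\min}(\Sigma)$ stays bounded below, the chi-square approximation is therefore valid exactly when $d=o(n)$.

I do not treat the estimated-center statistic of [1], and I do not claim that the number 13 is optimal.

**Method.** I use Götze's symmetrization [8], the reduction to theta series of [11], a determinant test of nondegeneracy in the spirit of [10], and the lattice estimate of [4]. The main new step is Proposition 4. After symmetrization, it merges the summands into compound Poisson clusters of intensity $\Lambda$. This turns any array, however sparse or unbalanced, into a well-conditioned lattice problem in fixed dimension.

Below, $\lesssim$, $c$ and $C$ involve constants that depend only on $\kappa$. We may assume that $\Lambda$ and $L$ are smaller than any such constant, since otherwise the theorems are trivial. The imaginary unit is $\mathrm i$.

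## 3. High frequencies

Fix $k\in\{5,13\}$. Let $H=\bigoplus H_i$ be finite-dimensional, and let $P_I$ be the projection onto $\bigoplus_{i\in I}H_i$. Let $Y_i\in H_i$ be independent and centered, with identity covariance on $H_i$. Put $Y_I=\sum_{i\in I}Y_i$.

Let $M$ be symmetric, with $P_iMP_i=0$ and $\|M\|_2\le1$. Put $h_{ij}=\langle MY_i,Y_j\rangle$ and $v_i=|MY_i|^2$, and assume
$$\sum E|h_{ij}|^3+\sum Ev_i^2\le\Lambda .$$
We shall use the elementary inequality
$$\sum_{j_1,\dots,j_k\text{ distinct}}s_{j_1}^2\cdots s_{j_k}^2\ge\tau_k^k.\tag{1}$$

Let $\varphi_J$ be the characteristic function of $Y_J$, and let primes denote independent copies. For disjoint $I,J$ put
$$\Psi_{I,J}(t)=\big(E|\varphi_J(2tM(Y_I-Y_I'))|\big)^{1/2}.$$
Suppose $|w_1|,|w_2|\le1$ and $(w_1,Y_I)$ is independent of $(w_2,Y_J)$. Cauchy–Schwarz in the second pair gives
$$\big|E\,w_1w_2e^{2\mathrm it\langle MY_I,Y_J\rangle}\big|\le\Psi_{I,J}(t).\tag{2}$$

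**Proposition 4.** *If $\tau_k(P_JMP_I)\ge\kappa$, then*
$$\Psi_{I,J}(t)\lesssim(1+t)^{-k/2}\quad(0\le t\le\Lambda^{-1/2}),\qquad\int_{\Lambda^{-1/2}}^{1/\Lambda}\Psi_{I,J}(t)\frac{dt}t\lesssim\Lambda .$$

The proof uses the following facts about lattices $\Delta\subset\mathbb R^k\times\mathbb R^k$. Let $\alpha(\Delta)\ge1$ be the largest reciprocal covolume of a sublattice of any rank $0,\dots,2k$. By Minkowski's theorems, $\sum_{z\in\Delta}e^{-c|z|}\lesssim\alpha(\Delta)$, and $\alpha(\Delta)\lesssim1$ if all nonzero vectors have length at least $c$.

Let $SL_2(\mathbb R)$ act as $k$ copies of its standard representation. Then $\alpha(g\Delta)\le\|g\|^k\alpha(\Delta)$. The Götze–Margulis estimate ([4, Theorem 5.12], also used in [11]) states that for $\beta k>2$, every lattice $\Delta$ and every $g\in SL_2(\mathbb R)$,
$$\int_{SO(2)}\alpha(go\Delta)^\beta\,do\le C_{k,\beta}\,\|g\|^{\beta k-2}\alpha(\Delta)^\beta.\tag{3}$$

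*Proof of Proposition 4.* **Step 1: Poissonization.** Put $B=2P_JMP_I$. For a finite symmetric measure $\mu$ let $\psi_\mu(w)=\int(1-\cos\langle w,x\rangle)\,d\mu(x)$. Let $U_\mu$ be the compound Poisson vector with characteristic function $e^{-\psi_\mu}$. For independent $U_\mu,U_\nu$ define
$$\Theta_t(\mu,\nu)=Ee^{\mathrm it\langle BU_\mu,U_\nu\rangle}=Ee^{-\psi_\nu(tBU_\mu)}=Ee^{-\psi_\mu(tB^*U_\nu)}.$$
The last two expressions and Hölder's inequality show that $\log\Theta_t$ is decreasing and convex in each of $\psi_\mu$ and $\psi_\nu$.

Take $\mu=\sum_{i\in I}\mathrm{Law}(Y_i-Y_i')$ and $\nu=\frac12\sum_{j\in J}\mathrm{Law}(Y_j-Y_j')$. Since $x\le e^{x-1}$, we have $|\varphi_I|^2\le e^{-\psi_\mu}$ and $|\varphi_J|\le e^{-\psi_\nu}$. Hence
$$\Psi_{I,J}(t)^2\le Ee^{-\psi_\nu(tB(Y_I-Y_I'))}=E|\varphi_I(tB^*U_\nu)|^2\le\Theta_t(\mu,\nu).$$

**Step 2: clusters.** Take independent copies $x_1,\dots,x_k$ of $U_{\Lambda\mu}$ and $y_1,\dots,y_k$ of $U_{\Lambda\nu}$. Their covariances are $2\Lambda P_I$ and $\Lambda P_J$. Put
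$$\Gamma=\Lambda^{-1}\big(\langle Bx_a,y_b\rangle\big)_{a,b\le k}.$$
Rosenthal's inequality in Hilbert space gives $E|U_\rho|^3\lesssim(\int|x|^2d\rho)^{3/2}+\int|x|^3d\rho$. Apply it in each variable, and use $\sum Ev_i^{3/2}\le(\sum Ev_i\sum Ev_i^2)^{1/2}\le\sqrt\Lambda$. This gives
$$E|\langle Bx_1,y_1\rangle|^3\lesssim\Lambda^3+\Lambda^{5/2}\sum Ev_i^{3/2}+\Lambda^2\sum E|h_{ij}|^3\lesssim\Lambda^3 .$$
Each term of $\det\Gamma$ is a product of independent entries, so $E|\det\Gamma|^3\lesssim1$. By Cauchy–Binet and (1),
$$E(\det\Gamma)^2=2^kk!\sum_{\text{distinct}}s_{j_1}(B)^2\cdots s_{j_k}(B)^2\ge\kappa^k .$$
By the Paley–Zygmund and Markov inequalities, there are constants $C$ and $p>0$ such that the event $\mathcal E=\{\|\Gamma\|,\|\Gamma^{-1}\|\le C\}$ has probability at least $2p$.

The set of $y=(y_b)$ with $P(\mathcal E|y)\ge p$ has probability at least $p$. Draw $y$ conditioned on this set, and then draw $x=(x_a)$ conditioned on $\mathcal E$. Write $E^*$ for the resulting expectation, which does not depend on $t$.

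Put $r^2=p/(k\Lambda)\ge1$ and $\mu_x=\frac{r^2}2\sum_a(\delta_{x_a}+\delta_{-x_a})$, and define $\nu_y$ likewise. Then
$$E^*\psi_{\nu_y}\le p^{-1}kr^2\big(1-e^{-\Lambda\psi_\nu}\big)\le\psi_\nu,$$
and similarly $E^*[\psi_{\mu_x}|y]\le\psi_\mu$. Monotonicity and convexity, used first in $\nu$ and then in $\mu$, give $\log\Theta_t(\mu,\nu)\le E^*\log\Theta_t(\mu_x,\nu_y)$. By Jensen's inequality,
$$\Psi_{I,J}(t)\le E^*\Theta_t(\mu_x,\nu_y)^{1/2}.$$
It remains to prove both bounds for $\Theta_t(\mu_x,\nu_y)^{1/2}$, uniformly on $\mathcal E$.

**Step 3: lattices.** Put $s=t\Lambda$. Then
$$\Theta_t(\mu_x,\nu_y)=E\exp\Big(-r^2\sum_a\big(1-\cos(s\Gamma m)_a\big)\Big),$$
where $m\in\mathbb Z^k$ has independent coordinates with characteristic function $e^{-r^2(1-\cos z)}$. Shifting the contour by $\pm\mathrm i/r$ in the inversion formula gives $P(m_1=j)\lesssim r^{-1}e^{-|j|/r}$. Put
$$D_r=\begin{pmatrix}r&0\\0&1/r\end{pmatrix},\qquad N_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad\Delta_s=D_{1/s}N_s(2\pi\mathbb Z^k\times\Gamma\mathbb Z^k).$$
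Since $1-\cos z\ge c\operatorname{dist}(z,2\pi\mathbb Z)^2$,
$$\Theta_t(\mu_x,\nu_y)\lesssim r^{-k}\sum_{m,l\in\mathbb Z^k}e^{-cr|s\Gamma m+2\pi l|-c|\Gamma m|/r}\lesssim r^{-k}\alpha(D_{rs}\Delta_s).\tag{4}$$

For $0<s\le1$, every nonzero vector $(\Gamma m+2\pi l/s,\ s\Gamma m)$ of $\Delta_s$ has length at least $c$. If $l=0$, this holds because $\|\Gamma^{-1}\|\le C$. If $l\ne0$, one of the two components has length at least $\pi$. Thus $\alpha(\Delta_s)\lesssim1$.

If $t\le\Lambda^{-1/2}$, then $rs\le1$, and (4) is $\lesssim(r^2s)^{-k}\lesssim t^{-k}$. This proves the first bound.

Now let $\Lambda^{1/2}\le s_0\le1$, $\rho=rs_0\ge c$ and $s=s_0+s_0^2w$ with $0\le w\le1$. Then $D_{rs}\Delta_s=D_\rho N_w\Delta_{s_0}$. Write $N_w=R_wo_w$, with $R_w$ lower triangular and $o_w$ a rotation through the angle $\arctan w$. The matrices $D_\rho R_wD_\rho^{-1}$ are bounded. So by (4) and (3) with $\beta=1/2$, the average of $\Theta_t(\mu_x,\nu_y)^{1/2}$ over $s\in[s_0,s_0+s_0^2]$ is
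$$\lesssim r^{-k/2}\rho^{k/2-2}\lesssim\Lambda s_0^{k/2-2}.$$
Cover $[\Lambda^{1/2},1]$ by consecutive intervals of this form. The integral is then $\lesssim\Lambda\int_0^2s^{k/2-3}ds\lesssim\Lambda$, since $k\ge5$. ∎

**Lemma 5.** *If $\tau_k(M)\ge\kappa$, the indices can be partitioned into seven blocks, each containing disjoint sets $I,J$ with $\tau_k(P_JMP_I)\ge c$. This remains true after any two indices are deleted.*

*Proof.* Let $S$ contain each index independently with probability $p$. Suppose $\|DP_i\|_2^2\le Ev_i$ for all $i$. Then the trace and the Hilbert–Schmidt norm of $DP_SD^*-pDD^*$ both have second moment at most $\sum(Ev_i)^2\le\Lambda$. Hence
$$E|\tau_k(DP_S)-p\,\tau_k(D)|\le k\sqrt\Lambda .$$
Let $I,J$ be independent copies of $S$. Taking $D=M$ and then $D=P_IM$ gives $E|\tau_k(P_JMP_I)-p^2\tau_k(M)|\le2k\sqrt\Lambda$.

Take seven independent pairs $(I,J)$, and discard every index that lies in two of the fourteen sets. Since $P_iMP_i=0$, the discarded part of each $P_JMP_I$ has expected squared Hilbert–Schmidt norm at most $26p^3$. Take $p=\kappa/10^4$. As $\sqrt{\tau_k}$ is 1-Lipschitz, Markov's inequality gives an outcome with $\tau_k\ge c$ for all seven pairs. Assign the unused indices arbitrarily. Deleting two indices removes squared norm at most $4\max Ev_i\le4\sqrt\Lambda$. ∎

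Assume from now on that $\tau_k(M)\ge\kappa$. We record two consequences.

**Free-block principle.** Let $F$ be $e^{\mathrm it\sum h_{ij}}$ times unimodular factors that each depend on a single index. Up to two indices may be omitted from the sum. Let $w$ be a weight that does not involve one of the seven blocks. Condition on all variables outside the sets $I,J$ of that block, and apply (2). This gives
$$|E\,Fw|\lesssim(1+t)^{-k/2}E|w|\qquad(0\le t\le\Lambda^{-1/2}).\tag{5}$$

**Smoothing.** Let $f$ be the characteristic function of $\sum h_{ij}$ plus terms that each depend on a single index. Let $g$ be that of a Gaussian quadratic form whose eigenvalues $\lambda_j$ satisfy $\tau_k\ge\kappa$. By (1),
$$|g(t)|=\prod_j(1+4t^2\lambda_j^2)^{-1/4}\lesssim(1+|t|)^{-k/2},$$
so the Gaussian form has a bounded density. Esseen's inequality with cutoff $1/\Lambda$, together with (2) and Proposition 4, bounds the distance between the two laws by
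$$d_K\lesssim\Lambda+\int_0^{\Lambda^{-2/k}}|f(t)-g(t)|\,\frac{dt}t.\tag{6}$$
In this range of $t$, (5) also applies to any laws with the same covariances and with $C\Lambda$ in place of $\Lambda$.

## 4. Proof of Theorem A

Conditioning $h_{ij}$ and $b_i$ on finite $\sigma$-fields of the $\xi_i$ does not increase $\Lambda$. Along suitable increasing $\sigma$-fields, $T$ converges in $L^2$ and $M$ converges in Hilbert–Schmidt norm. So we may assume that each $\xi_i$ takes finitely many values. Define $Y_i\in H_i=L_0^2(\xi_i)$ by $\langle Y_i,\phi\rangle=\phi(\xi_i)$. We are then in the setting of Section 3, with $k=13$.

Let $\mathsf P_i$ be the law of $(Y_i,b_i)$. Let $\mathsf G_i$ be the law of $(Z_i,0)$, with $Z_i$ standard Gaussian in $H_i$. Under $\prod\mathsf G_i$ the statistic $T$ has the law of $G$. Replacing any of the $\mathsf P_i$ by $\mathsf G_i$, or by mixtures of the two, multiplies $\Lambda$ by at most an absolute constant. This follows from the equivalence of Gaussian moments and Jensen's inequality.

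Fix $0<t\le\Lambda^{-2/13}$, and put
$$\Phi=(1+t)^{-13/2},\qquad\epsilon=t^2(1+t)^2\Lambda\lesssim1 .$$
Let $f_s=Ee^{\mathrm itT}$ under $\prod((1-s)\mathsf P_i+s\mathsf G_i)$. We shall show
$$\big|\partial_sf_s|_{s=1}\big|+\sup_s|\partial_s^2f_s|\lesssim(1+t)^2\epsilon\,\Phi.\tag{7}$$
Then $|f_0-f_1|\lesssim\Lambda t^2(1+t)^{-5/2}$, and (6) proves the theorem.

**Moments.** Fix $s$. A *point* is an index $i$ together with a value $(y,b)$. Let $\pi=\sum_i(\mathsf P_i+\mathsf G_i)$, viewed as a measure on points. For a given point put
$$\beta=tb,\qquad a_l=2t\langle My,Y_l\rangle,\qquad\sigma^2=\sum_lEa_l^2,\qquad\chi^2=\sigma^4+\sum_lE|a_l|^3+\beta^2 .$$
Then
$$\int\sigma^2d\pi\lesssim t^2,\qquad\int\chi^2d\pi\lesssim\epsilon,\qquad\int a_l^2\,d\pi=8t^2v_l.\tag{8}$$
Put $m_p(z)=\min(|z|^p,|z|^{p-1})$. Every subsum $\rho$ of the $a_l$ satisfies
$$E\rho^2\le\sigma^2\le\chi,\qquad E|\rho|^3\lesssim\sigma\chi+\chi^2,\qquad Em_2(\rho)^2\lesssim\chi^2.\tag{9}$$
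The second bound is Rosenthal's inequality. For the third, split each $a_l$ at $|a_l|=1$ and center both parts, so that $\rho=\rho_1+\rho_2$. Then $E\rho_1^4+E\rho_2^2\lesssim\chi^2$ and $m_2(\rho)\le\rho_1^2+2|\rho_2|$.

**Splitting Taylor remainders.** Let $e_p(z)=e^{\mathrm iz}-\sum_{l<p}(\mathrm iz)^l/l!$, so that $|e_p|\lesssim m_p$. We have
$$e_p(z+z')=e_p(z)e^{\mathrm iz'}+\sum_{l<p}\frac{(\mathrm iz)^l}{l!}e_{p-l}(z').$$
Split $\rho=\sum_K\rho_K$ over the seven blocks and iterate this identity. Then $e_p(\rho)$ becomes a sum of boundedly many terms. Each term is a product of some of the phases $e^{\mathrm i\rho_K}$ and a weight. The weight involves at most $p$ blocks and is $\lesssim\sum_Km_p(\rho_K)$.

**The second derivative.** The signed measure $\delta_i=\mathsf P_i-\mathsf G_i$ annihilates $b$ and all polynomials of degree at most two in $y$. We have
$$\partial_s^2f_s=\sum_{i\ne j}\iint e^{\mathrm i\eta}\,E\big[F_{ij}\,e^{\mathrm i(\rho+\beta)}e^{\mathrm i(\rho'+\beta')}\big]\,d\delta_i\,d\delta_j .$$
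Here primes refer to the point at index $j$, $\eta=2t\langle My,y'\rangle$ and $\rho=\sum_{l\ne i,j}a_l$. The factor $F_{ij}$ is $e^{\mathrm itT}$ with the indices $i,j$ omitted.

Expand $e^{\mathrm i\eta}=1+\mathrm i\eta-\eta^2/2+e_3(\eta)$. By (5), the remainder contributes
$$\lesssim\Phi\iint|\eta|^3d\pi\,d\pi\lesssim\epsilon\Phi .$$
In the term containing $\eta^q$, the annihilation property lets us replace $e^{\mathrm i(\rho+\beta)}$ by $R_q$, and its primed version by $R_q'$, where
$$R_2=e^{\mathrm i\beta}e_1(\rho)+e_1(\beta),\qquad R_1=e_2(\rho)+e^{\mathrm i\rho}e_1(\beta),$$
$$R_0=e_3(\rho)+e_1(\rho)e_1(\beta)+e_2(\beta).$$
After splitting, each weight in $R_qR_q'$ involves at most six blocks, so (5) supplies the factor $\Phi$. It remains to integrate the absolute values of the weights.

*The case $q=2$.* By (9), the weights of $R_2$ have $L^2$ norm $\lesssim\sqrt\chi$. Moreover
$$\iint\eta^2\sqrt{\chi\chi'}\,d\pi\,d\pi\le\iint\eta^2\chi\,d\pi\,d\pi=2\int\sigma^2\chi\,d\pi\lesssim\epsilon .$$

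*The case $q=1$.* The weights of $R_1$ have $L^2$ norm $\lesssim\chi$. By Cauchy–Schwarz and (8), $\iint|\eta|\chi\chi'\,d\pi\,d\pi\lesssim t\epsilon$.

*The case $q=0$.* We must bound $\iint E[\Omega\Omega']\,d\pi\,d\pi$, where
$$\Omega=m_3(\rho_K)+|\beta||\rho_K|+\beta^2$$
and $\Omega'$ is defined likewise, possibly with another block. By (9), $E\Omega\lesssim\sigma\chi+\chi^2$. So the product of the means contributes $\lesssim(t\sqrt\epsilon+\epsilon)^2\lesssim(1+t)^2\epsilon$.

For the covariance, note that removing $a_l$ from $\rho_K$ changes $\Omega$ by
$$\lesssim|a_l|\big(m_2(\rho_K-a_l)+|\beta|\big)+a_l^2 .$$
Let $d_l$ be the $l$-th martingale difference of $\Omega$ with respect to $Y_1,Y_2,\dots$, and put $D_l=|a_l|\chi+a_l^2$. By (9), $E[d_l^2|Y_l]^{1/2}\lesssim D_l+ED_l$. Since $\operatorname{Cov}(\Omega,\Omega')=\sum_lEd_ld_l'$, conditional Cauchy–Schwarz and (8) give
$$\iint|\operatorname{Cov}(\Omega,\Omega')|\,d\pi\,d\pi\lesssim\sum_lE\Big(\int D_l\,d\pi\Big)^2\lesssim\sum_lE\big(t^2v_l\epsilon+t^4v_l^2\big)\lesssim(1+t)^2\epsilon .$$

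**The first derivative at $s=1$.** In the analogous notation it equals $-\sum_i\int E[F_iR_0]\,d\delta_i$. All the other variables are now Gaussian, with $b_l=0$, so $(F_i,\rho)$ and $(F_i,-\rho)$ have the same law. We may therefore replace $R_0$ by $e_4(\rho)+e_2(\rho)e_1(\beta)+e_2(\beta)$. Splitting and (5) bound the result by
$$C\Phi\int(\sigma^4+\sigma^2|\beta|+\beta^2)\,d\pi\lesssim\epsilon\Phi .$$
This proves (7). ∎

## 5. Proof of Theorem B

Assume $\|A\|_2=1$. After projecting onto the range of $A$, assume also that $A$ is diagonal and invertible.

Let $\Sigma_i=\operatorname{Cov}X_i$, let $H_i$ be its range, and put $Y_i=\Sigma_i^{-1/2}X_i$. The map $R:(y_i)\mapsto\sum\Sigma_i^{1/2}y_i$ satisfies $RR^*=I$, so $R^*AR$ has the same nonzero eigenvalues as $A$. Its diagonal blocks have total squared norm $\sum E\langle AX_i,X_i'\rangle^2\le L$. Its off-diagonal part $M$ therefore has $\tau_5(M)\ge\kappa/2$.

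Moreover, $h_{ij}=\langle AX_i,X_j\rangle$ satisfies $2|h_{ij}|\le|X_i|_A^2+|X_j|_A^2$, and $v_i\le|X_i|_A^2$. So Section 3 applies with $k=5$ and $\Lambda=2L$.

Fix $0<t\le L^{-2/5}$. Put
$$B=tA=\operatorname{diag}(B_r),\qquad F(w)=e^{\mathrm i\langle Bw,w\rangle},\qquad\Phi=(1+t)^{-5/2}.$$
Note that $\sum E|X_i|_B^4=t^2L\le1$. By (6), it suffices to prove
$$|EF(W)-EF(Z)|\lesssim t^2L\,\Phi^{9/10}\log(2+t).\tag{10}$$

**Step 1: truncation preserving two moments.** In the law of $X_i$, replace each unit of mass at a point $x$ with $\rho=|x|_B>1$ by masses $(\rho^2\pm\rho)/2$ at $\pm x/\rho$. The first two moments are unchanged. The total mass becomes $1+\delta$, with $\delta\le E|X_i|_B^4$. Normalize this measure. Then multiply the resulting vector by an independent factor equal to $2$ with probability $\delta/3$ and to $1$ otherwise.

The new vector has the same mean and covariance as $X_i$, and its $B$-norm is at most $2$. Its fourth moment in that norm is at most $16E|X_i|_B^4$. Its law is within $CE|X_i|_B^4$ of the old law in total variation.

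By (5), replacing the summands one at a time changes $EF(W)$ by $\lesssim t^2L\Phi$. So we may assume $|X_i|_B\le2$.

**Step 2: interpolating twice.** Using evenness in this way is standard in Stein's method; compare [7]. For smooth $\phi$ of polynomial growth put
$$\phi_u(w)=E\phi(uw+\sigma Z),\qquad\sigma=\sqrt{1-u^2},\qquad\mathcal A\phi=w\cdot\nabla\phi-\Delta\phi .$$
Then
$$E\phi(W)-E\phi(Z)=\int_0^1E\mathcal A\phi_u(W)\,\frac{du}u.\tag{11}$$
Let $(X_i')$ and $(X_j'')$ be independent copies of the summands, and put $W_{i,\theta}=W-X_i+\theta X_i$. Expand
$$E\mathcal A\phi(W)=\sum_iE\big(D\phi(W)[X_i]-D^2\phi(W)[X_i',X_i']\big)$$
by Taylor's formula about $W-X_i$. The terms of order at most two cancel. Thus $E\mathcal A\phi(W)$ is a bounded combination of integrals over $\theta\in[0,1]$ of sums
$$\sum_iE\,D^3\phi(W_{i,\theta})[x_1,x_2,x_3],$$
where each $x_a$ stands for $X_i$ or $X_i'$. Expanding one order further, $E\mathcal A\phi(W)$ equals $E\mathcal K\phi(W)$ plus similar sums with $D^4\phi$, where
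$$\mathcal K\phi(w)=\tfrac12\sum_jE\,D^3\phi(w)[X_j'',X_j'',X_j''] .$$

Apply (11) to $F$ and use the second expansion. The function $\mathcal KF_u$ is odd, so $E\mathcal KF_u(Z)=0$. Also $(\mathcal KF_u)_v=v^{-3}\mathcal KF_{uv}$. Now apply (11) to $\mathcal KF_u$ and use the first expansion. For any $S\ge0$ we have $\int_0^1\int_0^1u^5v^2S(uv)\,du\,dv\le\int_0^1(1-u)S(u)\,du$. Therefore
$$|EF(W)-EF(Z)|\lesssim\int_0^1\big(S_4(u)+\sigma^2S_6(u)\big)\,du,\tag{12}$$
where, with suprema over $\theta$ and the choices of the $x_a$,
$$S_4=\sup u^{-4}\sum_i\big|E\,D^4F_u(W_{i,\theta})[x_1,\dots,x_4]\big|,$$
$$S_6=\sup u^{-6}\sum_{i,j}\big|E\,D^6F_u(W_{i,\theta})[x_1,x_2,x_3,X_j'',X_j'',X_j'']\big| .$$

**Step 3: two decay estimates.** Fix $u$, and put $m=\sum_r\min(B_r^2\sigma^2,1)$. For a partition of the indices into seven blocks $K$, write $Z=\sum_KZ_K$ with independent $Z_K\sim N(0,I/7)$. Let $W_K$ be the sum of the $X_l$ over $l\in K\setminus\{i\}$, and put
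$$\Phi^*=\sup_{K,i,w}|EF(w+uW_K+\sigma Z_K)| .$$
We claim that one partition has $\Phi^*\lesssim\Phi$, and that another has $\Phi^*\lesssim e^{-cm}$. With $s^2=\sigma^2/7$,
$$|EF(w+\sigma Z_K)|=\prod_r(1+4B_r^2s^4)^{-1/4}\cdot\exp\Big(-\sum_r\frac{2B_r^2s^2w_r^2}{1+4B_r^2s^4}\Big).\tag{13}$$
If $\sigma^2\ge1/2$, the first factor gives both claims. So suppose $u^2\ge1/2$. The first claim is then (5) at frequency $u^2t$.

For the second claim we may assume that $m$ is large. If the coordinates with $|B_r|\sigma^2\ge1$ contribute at least half of $m$, the first factor of (13) suffices.

Otherwise, let $D$ be diagonal, with entries $\min(B_r^2\sigma^2,1)$ where $|B_r|\sigma^2<1$ and $0$ elsewhere. Then $D\le I$, $D\le|B|$ and $\operatorname{tr}D\ge m/2$, and (13) is at most $e^{-c\langle Dw,w\rangle}$. The vectors $\zeta_l=D^{1/2}(X_l-X_l')$ satisfy $|\zeta_l|\le4$. So we can choose blocks with $\sum_{l\in K\setminus\{i\}}E|\zeta_l|^2\ge cm$ for every $K$ and $i$.

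Write $e^{-c\langle Dw,w\rangle}$ as a Gaussian characteristic function and use $|\varphi|\le e^{-(1-|\varphi|^2)/2}$. This gives $\Phi^*\le\max_{K,i}Ee^{-h(Z)^2/2}$, where
$$h(z)^2=\sum_{l\in K\setminus\{i\}}E\big(1-\cos(u\sqrt{2c}\,\langle z,\zeta_l\rangle)\big).$$
The function $h$ is $C$-Lipschitz because $\sum\operatorname{Cov}\zeta_l\le2I$. Also $Eh(Z)^2\ge c'm$, because the $\zeta_l$ are bounded. Gaussian concentration proves the second claim.

**Step 4: derivatives.** Write $x=x^++x^-$, where $x^+$ keeps the coordinates with $|B_r|>1/\sigma$. Absorbing $x^+$ into the Gaussian density gives
$$EF(uw+\sigma Z+x)=E\big[F(uw+\sigma Z)\,e^{\ell(x)+q(x,x)/2}\big],$$
where
$$\ell(x)=\frac{\langle Z,x^+\rangle}{\sigma}+2\mathrm i\langle B(uw+\sigma Z),x^-\rangle,\qquad q(x,y)=-\frac{\langle x^+,y^+\rangle}{\sigma^2}+2\mathrm i\langle Bx^-,y^-\rangle .$$
Hence $u^{-p}D^pF_u(w)[x_1,\dots,x_p]$ is the expectation of $F(uw+\sigma Z)$ times a sum over the partitions of the arguments into singletons and pairs. Each singleton contributes a factor $\ell$, and each pair a factor $q$.

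At $w=W_{i,\theta}$, write $\ell=\ell_0+\sum_K\ell_K$. Here $\ell_0(x)=2\mathrm iu\theta\langle BX_i,x^-\rangle$, and $\ell_K$ is linear in $(W_K,Z_K)$. Condition on $X_i,X_i',X_j''$. Each resulting monomial has at most six factors and so omits a block. Its contribution is at most $\Phi^*$ times its expected modulus.

To estimate the monomials, put
$$\gamma=\min(1/\sigma,\,1+t)\ge1,\qquad N(x)^2=\sum_r\min(B_r^2,\sigma^{-2})\,x_r^2\le\gamma|x|_B^2 .$$
Let $a_i=\sqrt\gamma\,(|X_i|_B+|X_i'|_B)\le4\sqrt\gamma$ and $\nu_i=N(X_i)+N(X_i')\le a_i$. Define $a_j''$ and $\nu_j''$ from $X_j''$ in the same way. With $\epsilon=\gamma^2t^2L\le\sigma^{-2}$ and $V=m/\sigma^2$, both families satisfy
$$\sum Ea^4\lesssim\epsilon,\qquad\sum E\nu^2\lesssim V .$$
For an argument $x$ with parameters $(a,\nu)$, Rosenthal's inequality gives the conditional bound
$$E|\ell_K(x)|^p\lesssim\nu^2a^{p-2}\qquad(2\le p\le6).$$
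Also $|q(x,y)|\le2\gamma|x|_B|y|_B$ and $|\ell_0(x)|\le2|X_i|_B|x|_B\le4|x|_B$. Thus each argument costs at most a constant times its $a$, and
$$S_4\lesssim\epsilon\,\Phi^* .$$

The monomials in $S_6$ are of three kinds.

1. *Those containing a factor $q(x_a,X_j'')$.* The other four arguments cost $a_i^2(a_j'')^2$. Since the covariances sum to $I$, we have $\sum_{i,j}E|q(X_i,X_j'')|^2\le4\gamma^2V$. Here we used that $\gamma=1/\sigma$ whenever some $|B_r|>1/\sigma$. By Cauchy–Schwarz the total is $\lesssim\gamma\sqrt V\epsilon$.

2. *Those containing a factor $\ell_0(X_j'')$.* The other arguments cost $a_i^3(a_j'')^2\lesssim\sqrt\gamma\,a_i^2(a_j'')^2$, and $\sum_{i,j}E|\ell_0(X_j'')|^2\le4V$. The total is again $\lesssim\gamma\sqrt V\epsilon$.

3. *The rest.* These factor into a part with arguments $x_1,x_2,x_3$ and a part with arguments $X_j''$. Each part has conditional $L^2$ norm $\lesssim a^2\nu$ if it has no factor $\ell_0$, and $\lesssim a^4$ otherwise. The total is $\lesssim(\sqrt{\epsilon V}+\epsilon)^2$.

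Altogether $S_6\lesssim\epsilon(V+\sigma^{-2})\Phi^*$. These bounds hold for both partitions of Step 3, so
$$S_4+\sigma^2S_6\lesssim\epsilon\,(1+m)\min(\Phi,e^{-cm})\lesssim\gamma^2t^2L\,\Phi^{9/10}.$$
Finally, $\int_0^1\gamma^2du\le1+2\log(1+t)$. So (12) gives (10). ∎

## 6. Proofs of the corollaries

**Corollary 1.** We may assume $\operatorname{tr}M^4\le1/169$. Then $\tau_{13}(M)\ge1/13$, and Theorem A applies. For all real $t$, the characteristic function of $G$ satisfies
$$\log g(t)=-t^2-\tfrac43\mathrm it^3\operatorname{tr}M^3+O(t^4\operatorname{tr}M^4).$$
Since $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$, for $t>0$ we get
$$|g(t)-e^{-t^2}|\lesssim(1+t)^{-13/2}\big(t^3|\operatorname{tr}M^3|+t^4\operatorname{tr}M^4\big).$$
Integrate against $dt/t$ and use Esseen's inequality. ∎

**Corollary 2.** Note that $E|\langle Y,Y'\rangle|^3\ge d^{3/2}$ and $E|Y|^4=d^2+\operatorname{Var}|Y|^2$. The case $n=1$ is therefore trivial, and the case $5\le d\le12$ follows from Theorem B.

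Let $d\ge13$ and $n\ge2$. Put $\omega^2=n(n-1)d$, $h_{ij}=\langle Y_i,Y_j\rangle/\omega$ and $b_i=(|Y_i|^2-d)/\omega$. Then
$$\Lambda\lesssim\frac1n\Big(\frac{E|\langle Y,Y'\rangle|^3}{d^{3/2}}+\frac{E|Y|^4}{d^2}+\frac{\operatorname{Var}|Y|^2}d\Big).$$
The nonzero eigenvalues of $M$ are $(n-1)/\omega$, with multiplicity $d$, and $-1/\omega$, with multiplicity $(n-1)d$. They do not depend on the law of $Y$, and their squares are at most $1/13$. Apply Theorem A to $Y$ and to a standard Gaussian vector, and use the triangle inequality.

(a) For log-concave $Y$, Borell's lemma gives $E|\langle Y,Y'\rangle|^3\le Cd^{3/2}$, and the thin-shell theorem of Klartag–Lehec [12] gives $\operatorname{Var}|Y|^2\le Cd$. For independent coordinates, $\operatorname{Var}|Y|^2\le\beta d$, and Rosenthal's inequality gives $E|\langle Y,Y'\rangle|^3\lesssim d^{3/2}+\beta d$.

(b) Let $\xi$ be the observed cell and $Y=((1_{\xi=x}-p_x)/\sqrt{p_x})_x$. This vector has identity covariance in a hyperplane, and $\langle Y,Y'\rangle=1_{\xi=\xi'}/p_\xi-1$. With $S=\sum1/p_x\ge m^2$ we get $\operatorname{Var}|Y|^2=S-m^2$ and $E|\langle Y,Y'\rangle|^3\le S+1$. This gives the upper bound.

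For equiprobable cells, $X^2\in(m/n)\mathbb Z-n$. So $X^2$ avoids an open subinterval of $[m,m+\sqrt m]$ of length $\frac12\min(m/n,\sqrt m)$. The $\chi^2_{m-1}$ density there is at least $c/\sqrt m$, which gives the lower bound. ∎

**Corollary 3.** By symmetry, $Q$ has the law of $\varepsilon^\top\Pi\varepsilon$, where the $\varepsilon_i$ are independent signs, independent of the $S_i$. Apply Theorem B conditionally to $X_i=\varepsilon_i(\sum_lS_lS_l^\top)^{-1/2}S_i$ and average. This gives the upper bound.

For the lower bound, condition on $\Pi$ and put $A=\Pi/\sqrt d$. In $\varepsilon^\top A\varepsilon-\operatorname{tr}A$, replace the signs by Gaussians one at a time. As a function of its $i$-th variable $z$, the statistic is $A_{ii}(z^2-1)+2zR_i+U_i$, where
$$ER_i^2\le A_{ii},\qquad ER_i^4\le3A_{ii}^2,\qquad EU_i^2\le2 .$$
For standard normal $z$, $a\ge0$ and real $b$,
$$\cos b-Ee^{\mathrm ia(z^2-1)}\cos(bz)=a^2+O(a^3+ab^2+b^4).$$
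Take $a=tA_{ii}$ and $b=2tR_i$, multiply by $e^{\mathrm itU_i}$, take expectations and sum over $i$. The characteristic functions $f,g$ of $(Q-d)/\sqrt d$ and $(\chi_d^2-d)/\sqrt d$ then satisfy
$$f(t)-g(t)=t^2\mathcal L+O(t^3\mathcal L)\qquad(0<t\le1).$$
So $\operatorname{Re}(f-g)\ge t^2\mathcal L/2$ on an interval $(0,t_0)$, with $t_0$ absolute. Integrate against a fixed smooth bump $w\ge0$ supported in that interval. The expectations of the Schwartz function $\phi(x)=\int w(t)\cos(tx)\,dt$ under the two laws then differ by at least $c\mathcal L$. They also differ by at most $\|\phi'\|_1\,d_K(Q,\chi_d^2)$. This gives the lower bound.

Since $\sum\Pi_{ii}=d$, we have $\mathcal L\ge d/n$. For the last claim take $\Sigma=I$, and put $\hat\Sigma=n^{-1}\sum S_iS_i^\top$. Split $\Pi=\Pi'+\Pi''$ according to the eigenvalues of $\hat\Sigma$ that are at least $1/2$ and less than $1/2$. Then $\Pi_{ii}'\le2|S_i|^2/n$, and $\Pi''$ is a projection of rank at most $4\|\hat\Sigma-I\|_2^2$. Since $E\|\hat\Sigma-I\|_2^2\le E|S_1|^4/n$, we obtain $\sum E\,\Pi_{ii}^2\le16E|S_1|^4/n$. ∎
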